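\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[The generating hypothesis and the derived centre]
{The generating hypothesis, the derived centre, and the cohomology of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

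\begin{abstract}
Freyd's generating hypothesis for a commutative ring spectrum $A$ asserts that
homotopy groups detect maps between perfect $A$-modules. We show that if $A$ is
connected, of finite type over a complete local ring, and satisfies the
hypothesis, then $A$ is a field or is its own derived centre. By the same
method, with no finiteness assumption, we show that in characteristic $p$ the
hypothesis fails for the cochains on every discrete group, profinite group or
connected space that is not acyclic. A non-acyclic group satisfying it over a
field $k$ exists if and only if $k$ is algebraic over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Freyd's generating hypothesis (GH) predicts that the stable homotopy groups
form a faithful functor on finite spectra~\cite{Freyd}. The conjecture is open.
It would force the $p$-complete stable homotopy ring to be self-injective and
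totally incoherent, meaning that no proper non-zero ideal is finitely
presented; see~\cite{Freyd, Hovey, SS}.

Much work has gone into analogues of the GH. Derived categories of rings were
treated by Lockridge~\cite{Lockridge} and by Hovey, Lockridge and
Puninski~\cite{HLP}. Benson, Chebolu, Christensen and Min\'a\v{c}~\cite{BCCM}
proved that $C_2$ and $C_3$ are the only non-trivial finite $p$-groups whose
stable module categories satisfy the GH, and Carlson, Chebolu and
Min\'a\v{c}~\cite{CCM} settled the case of all finite groups. Further cases are
in~\cite{HL, Barthel}. Recently Ma and Xu~\cite{MX} disproved the GH for
$BP_*BP$-comodules and for cellular $\mathbb{C}$-motivic spectra, and Ma, Shi,
Xu and Zhang~\cite{MSXZ} disproved it for equivariant spectra.

These results leave two questions. First, the cohomology of an infinite group
can be as large and as incoherent as the stable homotopy ring is expected to
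be. Can the GH hold for such a group? Second, the papers~\cite{BCCM, MX, MSXZ}
all obtain counterexamples from a natural endomorphism of the identity functor
that vanishes on the unit object, and each needs a separate calculation to
find an object on which it does not vanish. Does the mere existence of such an
endomorphism contradict the GH? We answer both questions in the case where, as
for the sphere, the homotopy groups of the unit lie on one side of degree zero.

Let $A$ be a commutative (that is, $E_\infty$) ring spectrum, and let
$\Perf(A)$ be the stable $\infty$-category of perfect $A$-modules. A map in
$\Perf(A)$ is a \emph{ghost} if it induces zero on $\pi_*$, and the GH for $A$
says that all ghosts are zero. For a space $X$ and a field $k$, the GH for $X$
over $k$ means the GH for the cochain algebra $C^*(X,k)$. For a group $G$ we
take $X = BG$. Then $\Perf(C^*(BG,k))$ is the thick subcategory $\thick(k)$ of
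the derived category of $kG$, and the GH says that $H^*(G,-)$ is faithful on
$\thick(k)$. For a profinite group we use discrete modules and continuous
cochains. We say that $X$ or $G$ is \emph{acyclic} if its cohomology with
coefficients in $k$ vanishes in positive degrees. In that case the GH holds
trivially. Here is our main theorem.

\begin{thm}\label{thm:main}
Let $k$ be a field.
\begin{enumerate}
\item Suppose that $k$ has positive characteristic or is transcendental over
$\Q$. Then a discrete group, a profinite group or a connected space satisfies
the GH over $k$ if and only if it is acyclic.
\item Suppose that $k$ is algebraic over $\Q$. Then some non-acyclic discrete
group satisfies the GH over $k$.
\end{enumerate}
\end{thm}

Part (1) assumes nothing about the cohomology ring. Part (2) shows that the
failure in (1) depends on the ground field. The relevant property of $k$ is
the size of its derived centre. The \emph{derived centre} $Z(A)$, also called
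the topological Hochschild cohomology of $A$, is the endomorphism spectrum of
the identity functor of $\Perf(A)$. Equivalently, it is the endomorphism
spectrum of $A$ as a bimodule. Evaluation at the module $A$ gives a map
$Z(A) \to A$, which has a section because $A$ is commutative.

We call $A$ \emph{connected} if either $\pi_iA = 0$ for $i<0$ and $\pi_0A$ is
a local ring, or $\pi_iA = 0$ for $i>0$ and $\pi_0A$ is a field.

\begin{thm}\label{thm:centre}
Let $A$ be a connected commutative ring spectrum. Assume that $\pi_0A$ is a
complete Noetherian local ring and that each $\pi_iA$ is finitely generated
over it. If the GH holds for $A$, then either $A$ is a field concentrated in
degree zero, or $Z(A) \to A$ is an equivalence.
\end{thm}

The proofs go as follows. A class $z \in \pi_*Z(A)$ that vanishes on $A$ acts
on each perfect module by a ghost. So under the GH it vanishes on every object.
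In general this is far weaker than $z=0$, since $z$ can still act non-trivially
on diagrams. Our main observation is that if $x \in \pi_*A$ has square zero,
then the vanishing of $z$ on the cone of $xg$ makes $x$ annihilate the
obstruction to the vanishing of $z$ on the arrow $g$. When $A$ is connected and
$\pi_*A$ is unbounded, the GH itself provides enough elements $x$. By
induction, $z$ vanishes on every finite diagram. Theorem~\ref{thm:centre}
follows by passing to a limit. For Theorem~\ref{thm:main} in characteristic
$p$, we let $z$ be the obstruction to lifting modulo $p^2$. This class is
non-zero on a finite configuration of subspaces of $k^{p+1}$.

We do not decide Freyd's conjecture. The $p$-complete sphere, like $\Q$ and
unlike $\F_p$, is its own derived centre, so Theorem~\ref{thm:centre} is
consistent with the conjecture. What we show is that mod $p$ cohomology can
never behave as the sphere is conjectured to behave. Neither can any connected
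commutative $\F_p$-algebra that lifts to $\Z/p^2$
(Corollary~\ref{cor:liftable}). In the last section we prove
Theorem~\ref{thm:centre}, and we apply the same method to the sphere: the GH
implies that every derivation of the $p$-local stable homotopy ring preserves
every ideal.

All elements and ideals of graded rings are homogeneous, and tensor products
are derived. We identify a ring with its Eilenberg--Mac\,Lane spectrum, and we
refer to~\cite{HA} for ring spectra and their modules. In an $A$-linear stable
$\infty$-category we write $\Hom(U,V)$ for the $A$-module of maps and
$[U,V]_*$ for its homotopy groups. Composition is $\pi_*A$-bilinear up to sign.
Equations between maps are equations in the homotopy category.

\section{Proof of the main theorem}\label{sec:main}

A class $z \in \pi_mZ(A)$ is a natural transformation
$\Sigma^m \to \mathrm{id}$ of functors on $\Perf(A)$. For a poset $P$ it
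induces such a transformation on the stable $\infty$-category
$\Fun(P,\Perf(A))$. Thus every diagram $D$ has a self-map $z_D \in [D,D]_m$,
and these maps are compatible with restriction to subposets. Note that $z_D$
can be non-zero even if it is zero at each vertex of $P$.

If $z_A = 0$, then $z_M$ is a ghost for each perfect module $M$. Indeed, for
$u \colon \Sigma^nA \to M$ naturality gives $z_M u = \pm u z_A = 0$. This is
the argument used for central group elements in~\cite{BCCM}.

We say that $A$ has \emph{enough square-zero elements} if for every perfect
module $W$ and every non-zero $w \in \pi_*W$ there is an $x \in \pi_*A$ with
$x^2=0$ and $xw \neq 0$. The following proposition is the key step.

\begin{prop}\label{prop:diagrams}
Let $A$ be a commutative ring spectrum with enough square-zero elements, and
let $z \in \pi_mZ(A)$. If $z_M=0$ for every perfect module $M$, then $z_D = 0$
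for every finite poset $P$ and every diagram $D \colon P \to \Perf(A)$.
\end{prop}

\begin{proof}
A finite poset is a full subposet of some cube $[1]^n$, where $[1]=\{0<1\}$,
and $D$ is the restriction of its left Kan extension to that cube. So it is
enough to treat cubes, which we do by induction on $n$. The case $n=0$ is the
hypothesis. Put $\cC = \Fun([1]^n,\Perf(A))$ and assume that $z_U=0$ for every
$U \in \cC$. Let $g \colon U \to V$ be a map in $\cC$. We must show that
$z_g=0$ when $g$ is viewed as an object of $\Fun([1],\cC)$.

Let $E$ be the cofibre of $z$ and put $T=\Sigma^{m+1}$. Then $E$ is an exact
functor, and there are natural triangles
\[
\Sigma^m U \xra{\,z_U\,} U \xra{\,\eta_U\,} EU \xra{\,\pi_U\,} TU .
\]
By assumption they split. For each object $U$ choose a retraction
$r_U \colon EU \to U$ of $\eta_U$. For any map $g \colon U \to V$, the
difference $r_V \circ Eg - g\circ r_U$ vanishes on $\eta_U$. Hence there is a
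unique map $\delta(g) \colon TU \to V$ with
\[
r_V \circ Eg - g \circ r_U = \delta(g) \circ \pi_U .
\]
We have $\delta(0)=0$, and the naturality of $\pi$ gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
\delta(g'g) = \delta(g') \circ Tg + g' \circ \delta(g).
\end{equation}

Consider the graded submodule
\[
I(g) = g \circ [U,U]_* + [V,V]_* \circ g \;\subseteq\; [U,V]_* .
\]
It suffices to prove that $\delta(g) \in I(g)$. For suppose that
$\delta(g) = g\circ a + b \circ Tg$. Then the retractions
$r'_U = r_U + a\pi_U$ and $r'_V = r_V - b\pi_V$ satisfy
$r'_V \circ Eg = g\circ r'_U$. A choice of homotopy makes them into a map
$Eg \to g$ in $\Fun([1],\cC)$. Its composite with $\eta_g \colon g \to Eg$ is
an equivalence at both vertices, and hence an equivalence. So $\eta_g$ is a
split monomorphism and $z_g=0$.

Let $x \in \pi_dA$ satisfy $x^2=0$. We claim that $x\,\delta(g) \in I(g)$.
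Write $x_U \colon \Sigma^dU \to U$ for multiplication by $x$, put
$h = g \circ x_U$, and form triangles
\[
\Sigma^dU \xra{\,h\,} V \xra{\,i\,} C' \xra{\,q'\,} \Sigma^{d+1}U,
\qquad
U \xra{\,g\,} V \xra{\,j\,} C \xra{\,q\,} \Sigma U .
\]
There is a map $c \colon C' \to C$ with $ci=j$ and $qc = \Sigma x_U \circ q'$.
Applying~\eqref{eq:leibniz} to $ih=0$ gives
$i\circ\delta(h) = -\delta(i)\circ Th$. Composing with $c$, we obtain
\[
j \circ \delta(h) = -\,c \circ \delta(i) \circ Tg \circ Tx_U .
\]
Applying~\eqref{eq:leibniz} to $h = g\circ x_U$ and using $jg=0$, we also have
$j\circ \delta(h) = j\circ\delta(g)\circ Tx_U$. Therefore, as graded maps,
\[
j \circ x\,\delta(g) = \pm\, (xc) \circ \delta(i) \circ g .
\]
Now $q \circ (xc) = \pm x^2 q' = 0$, so $(xc)\circ\delta(i) = j\circ b$ for
some $b \in [V,V]_*$. It follows that $x\,\delta(g) \mp b\circ g$ is killed by
$j$ and so factors through $g$. This proves the claim.

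The mapping modules of $\cC$ are finite limits of perfect modules, so they are
perfect. Hence the cofibre $W$ of the map
\[
\Hom(U,U) \oplus \Hom(V,V) \longrightarrow \Hom(U,V)
\]
given by composition with $g$ is perfect. The kernel of
$[U,V]_* \to \pi_*W$ is $I(g)$. By the claim, the image of $\delta(g)$ in
$\pi_*W$ is annihilated by every square-zero element. It is therefore zero, and
$\delta(g) \in I(g)$.
\end{proof}

We need three lemmas. The first two describe the connected rings that satisfy
the GH. Say that $A$ is \emph{bounded} if $\pi_iA=0$ for all but finitely
many~$i$.

\begin{lemma}\label{lem:squarezero}
Let $A$ be connected and unbounded. If the GH holds for $A$, then $A$ has
enough square-zero elements.
\end{lemma}

\begin{proof}
Put $R=\pi_*A$. We start with three consequences of the GH of a familiar kind;
compare~\cite{Hovey, SS}.

(a) \emph{If $W$ is perfect and $w \in \pi_*W$ is non-zero, then
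$\lambda(w) \neq 0$ for some $\lambda \in [W,A]_*$.} The dual of $w$ is a
non-zero map from $\Hom(W,A)$ to a suspension of $A$, and the statement says
that this map is not a ghost.

(b) \emph{If $s,y \in R$ and $y \notin (s)$, then there is a $v \in R$ with
$vs=0$ and $vy \neq 0$.} Apply (a) to the image of $y$ in the cone of $s$, and
restrict $\lambda$ to $A$.

(c) \emph{Any two non-zero elements $y,y' \in R$ have a non-zero common
multiple.} Let $W$ be the cone of
$(y,y') \colon A \to \Sigma^{-|y|}A \oplus \Sigma^{-|y'|}A$. The image of
$(y,0)$ in $\pi_0W$ is non-zero. Otherwise some $r \in R_0$ would satisfy
$(1-r)y=0$ and $ry'=0$, which is impossible since one of $r$ and $1-r$ is a
unit. By (a), there are $u,u' \in R$ with $uy+u'y'=0$ and $uy \neq 0$.

By (a), it is enough to find, for each non-zero $y\in R$, a square-zero element
$x$ with $xy \neq 0$. Write $\|r\|$ for the absolute value of the degree of
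$r$. This is additive on products, because $R$ lies on one side of degree zero.
As $R$ is unbounded, there is a non-zero $y'$ with $\|y'\| > 2\|y\|$. By (c),
there is a $u$ such that $uy$ is a non-zero multiple of $y'$. Then
$\|u\| > \|y\|$, so $\|uy\| < 2\|u\|$, and hence $uy \notin (u^2)$. By (b),
there is a $v$ with $vu^2=0$ and $vuy \neq 0$. Take $x=vu$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $A$ be connected and bounded. If the GH holds for $A$, then $A$ is a field
concentrated in degree zero.
\end{lemma}

\begin{proof}
Put $R = \pi_*A$. An ordinary commutative ring satisfies the GH only if it is
von Neumann regular~\cite{Lockridge}, and a local ring with this property is a
field. So it is enough to show that $R=R_0$. Suppose not, and choose a non-zero
$y \in R_d$ with $|d|$ maximal. Form the triangle
\[
\Sigma^dA \xra{\,y\,} A \xra{\,i\,} C \xra{\,q\,} \Sigma^{d+1}A .
\]
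The image of $q$ on homotopy groups is the annihilator of $y$. Since $y^2=0$,
there is a class $\tilde y \in \pi_{2d+1}C$ with $q(\tilde y)=y$. Let
$f = \tilde y \circ q \in [C,C]_d$.

The map $f$ is a ghost. To see this, let $u \in \pi_*C$ and put $r=q(u)$, so
that $f(u)=\pm r\tilde y$. Since $ry=0$, this class comes from
$R_{|r|+2d+1}$. If $d>0$, that group is zero because $|r|+2d+1>d$. If $d<0$,
then $R_0$ is a field, so either $r=0$ or $|r| \le -1$. In the latter case
$|r|+2d+1<d$, and again the group is zero.

The map $f$ is also non-zero. Otherwise exactness gives $\tilde y = y\rho$ for
some $\rho \in \pi_{d+1}C$, and then $y = \pm y\,q(\rho) = 0$. This contradicts
the GH.
\end{proof}

The third lemma provides the central classes that we will use. Let $k$ be a
field. If $k$ has characteristic zero, put $\Lambda = \Q$. If $k$ has
characteristic $p$, let $\Lambda$ be the quotient by $p^2$ of a Cohen ring of
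$k$. This is a local ring with residue field $k$, in which the maximal ideal
and the annihilator of $p$ are both equal to $(p)$.

A map $\zeta \colon \Sigma^mk \to k$ of $k \otimes_\Lambda k$-modules defines a
class in $\pi_mZ(k)$, which acts on a diagram $V$ of $k$-modules by
$\zeta_V = \zeta \otimes_k V$. It is well known that such actions are
obstructions to deforming $V$; see~\cite{Lowen}. The configuration that we use
in characteristic $p$ comes from Lazarson's matroid~\cite{Lazarson}, which is
the Fano plane when $p=2$.

\begin{lemma}\label{lem:field}
Suppose that $k$ is not an algebraic extension of $\Q$. Then there are a map
$\zeta \colon \Sigma^mk \to k$ of $k\otimes_\Lambda k$-modules with $m<0$, a
finite poset $P$, and a $P$-diagram $V$ of finite-dimensional $k$-vector spaces
such that $\zeta_V \neq 0$.
\end{lemma}

\begin{proof}
In both cases $P$ will be a finite set of subspaces of a vector space, ordered
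by inclusion and containing the whole space, and $V$ will be the tautological
diagram.

Suppose first that $k$ has characteristic $p$. The first two homotopy groups of
$k \otimes_\Lambda k$ are both $k$. So the truncation
$B = \tau_{\le 1}(k\otimes_\Lambda k)$ lies in a triangle
\[
\Sigma k \longrightarrow B \longrightarrow k \longrightarrow \Sigma^2 k
\]
of $k\otimes_\Lambda k$-modules. Its last map defines $\zeta$, with $m=-2$.

Assume that $\zeta_V=0$. Then there is a map of diagrams
$B \otimes_k V \to \Sigma V$ that is an isomorphism on $\pi_1$. Hence there is
such a map $k\otimes_\Lambda V \to \Sigma V$. Its adjoint is a $\Lambda$-linear
map $V \to \Sigma V$, whose fibre is an extension
\[
0 \longrightarrow V \longrightarrow \widetilde V \longrightarrow V
\longrightarrow 0
\]
of diagrams of ordinary $\Lambda$-modules. By construction the connecting map
$V = \Tor_1^\Lambda(k,V) \to V$ is an isomorphism. This map is induced by
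multiplication by $p$ on $\widetilde V$. Thus $\widetilde V$ is a diagram of
free $\Lambda$-modules with $\widetilde V/p\widetilde V \cong V$.

We now give a diagram with no such lift. Let $e_1,\dots,e_{p+1}$ be the
standard basis of $k^{p+1}$, and put $e=\sum e_i$. Let $P$ consist of $k^{p+1}$,
the line $\langle e\rangle$, the hyperplane $H$ of vectors with coordinate sum
zero, and, for each $i$, the subspaces
\[
\langle e_i\rangle, \qquad \langle e-e_i\rangle, \qquad
\langle e,e_i\rangle, \qquad \langle e_j : j \neq i\rangle .
\]
Note that $e-e_i \in H$. The maps in a lift $\widetilde V$ are injective modulo
$p$, so they are split injective. We may therefore regard $\widetilde V$ as a
family of summands of $\Lambda^{p+1}$ satisfying the same inclusions.

Choose generators $\tilde e_i$ and $\tilde e$ of the lifts of
$\langle e_i\rangle$ and $\langle e\rangle$ that reduce to $e_i$ and $e$. The
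$\tilde e_i$ form a basis, and after rescaling them we have
$\tilde e=\sum\tilde e_i$. By Nakayama's lemma, the lifts of the last two
subspaces displayed above are $\langle \tilde e,\tilde e_i\rangle$ and
$\langle \tilde e_j : j\ne i\rangle$. Their intersection is
$\langle \tilde e-\tilde e_i\rangle$, which must therefore be the lift of
$\langle e-e_i\rangle$. The lift of $H$ is the kernel of a linear form
$\lambda$ that reduces to the coordinate sum. It contains each
$\tilde e-\tilde e_i$, so $\lambda(\tilde e_i)=\lambda(\tilde e)$ for all $i$.
Summing over $i$ gives $p\,\lambda(\tilde e)=0$. But $\lambda(\tilde e)$ is a
unit, and $p \ne 0$ in $\Lambda$. Hence $\zeta_V \neq 0$.

Suppose next that $k$ has characteristic zero and that $t \in k$ is
transcendental. Choose a derivation $\partial$ of $k$ with $\partial t=1$. Let
$B=k\oplus k$, with the usual left action of $k$ and with the right action
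$(a,b)c=(ac,\,bc+a\,\partial c)$. This bimodule is an extension of $k$ by $k$.
Its class defines $\zeta$, with $m=-1$. If $\zeta_V=0$, then
$B\otimes_kV \to V$ has a $k$-linear section of diagrams. Write the section as
$v \mapsto (1,0)\otimes v-(0,1)\otimes\nabla v$. Then $\nabla$ is an additive
endomorphism of $V$ with $\nabla(cv)=c\nabla v+(\partial c)v$.

Let $P$ consist of $k^2$ and the four lines spanned by $e_1$, $e_2$, $e_1+e_2$
and $e_1+te_2$. If $\nabla$ preserves the first three lines, then
$\nabla e_1=ae_1$ and $\nabla e_2=ae_2$ for a single $a \in k$. It follows that
$\nabla(e_1+te_2)=a(e_1+te_2)+e_2$, which is not on the fourth line. Hence
$\zeta_V\neq0$.
\end{proof}

The next proposition combines these results in a form that covers all of our
examples.

\begin{prop}\label{prop:failure}
Suppose that $k$ is not an algebraic extension of $\Q$. Let
$\Phi \colon \Mod_\Lambda \to \Mod_\Lambda$ be an exact lax symmetric monoidal
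functor, equipped with a symmetric monoidal natural transformation
$\mathrm{id}\to\Phi$. If $A=\Phi(k)$ is connected and satisfies the GH, then
$A$ is a field concentrated in degree zero.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bounded}, it suffices to show that $A$ is bounded. Suppose
that it is not. By Lemma~\ref{lem:squarezero}, it has enough square-zero
elements.

Take $\zeta$ and $V$ as in Lemma~\ref{lem:field}. The map
$z=\Phi(\zeta) \colon \Sigma^mA\to A$ is linear over $\Phi(k\otimes_\Lambda k)$,
and hence over $A\otimes_\Lambda A$. It therefore defines a class in
$\pi_mZ(A)$. The unit $k\to A$ intertwines $\zeta$ and $z$ as maps of
$k\otimes_\Lambda k$-modules. As an $A\otimes_\Lambda k$-module, $A$ is induced
from the $k\otimes_\Lambda k$-module $k$. So by adjunction $z = A\otimes_k\zeta$
as maps of $A\otimes_\Lambda k$-modules. Tensoring on the right over $k$ with
the module $k$ and with the diagram $V$ gives
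\[
z_A = A\otimes_k\zeta_k, \qquad z_{A\otimes_kV}=A\otimes_k\zeta_V .
\]
The first map is zero because $\pi_mk=0$. Thus $z_M$ is a ghost for every
perfect module $M$, and the GH gives $z_M=0$. By
Proposition~\ref{prop:diagrams}, the second map is zero too. But $k\to A$ is a
split monomorphism of $k$-modules, so the second map has $\zeta_V$ as a
$k$-linear retract. This contradicts $\zeta_V \neq 0$.
\end{proof}

\begin{cor}\label{cor:liftable}
Let $\widetilde A$ be a commutative $\Z/p^2$-algebra spectrum, and suppose that
$A=\widetilde A\otimes_{\Z/p^2}\F_p$ is connected. Then the GH holds for $A$ if
and only if $A$ is a field concentrated in degree zero.
\end{cor}

\begin{proof}
Fields satisfy the GH. For the converse, take
$\Phi=\widetilde A\otimes_{\Z/p^2}(-)$.
\end{proof}

Connectedness cannot be dropped from Proposition~\ref{prop:failure}. For
$G=C_p$ with $p = 2$ or $3$, the Tate construction $\Phi=(-)^{tG}$ gives a ring
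$\Phi(\F_p)$ that satisfies the GH by~\cite{BCCM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) For a connected space $X$, apply Proposition~\ref{prop:failure} to the
function spectrum $\Phi(M)=M^X$. Then $\Phi(k)=C^*(X,k)$ is connected, and it
is concentrated in degree zero exactly when $X$ is acyclic. Taking $X=BG$
covers discrete groups. For a profinite group $G$, use
$\Phi(M)=\operatorname{colim}_N M^{B(G/N)}$, where $N$ runs over the open normal
subgroups.

(2) We first construct a commutative differential graded algebra $A$ over $\Q$
that satisfies the GH, by adjoining classes in higher and higher degrees.
Shepperson and Strickland~\cite[Theorem~1.4]{SS} likewise enlarge a graded ring
in high degrees in order to make it self-injective. Degrees are cohomological
in this argument. A \emph{finite cell module} is a differential graded module
obtained from $0$ by finitely many cones on maps from shifts of the algebra.

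Start with $A_0=\Q$. Given a finite-dimensional algebra $A_l$, choose a finite
cell $A_l$-module $M_l$. Let $N_l$ be a shift of $\Hom_{A_l}(M_l,A_l)$ that is
concentrated in degrees at least $l+2$, and let $A_{l+1}=A_l\oplus N_l$ be the
trivial square-zero extension. Each $A_j$ has only countably many finite cell
modules up to isomorphism. So we can arrange the choices in such a way that,
for every $j$ and every finite cell $A_j$-module $M$, there is an $l\ge j$ with
$M_l\cong A_l\otimes_{A_j}M$. Put $A=\bigcup_lA_l$. Then $A$ has finite type,
$A^0=\Q$ and $A^1=0$. Each $N_l$ is a summand of $A$ as an $A_l$-module. Some
$M_l$ is free of rank one, so $A$ has non-zero cohomology in a positive degree.

Every perfect module is a retract of a finite cell module. So to verify the GH,
it suffices to consider a ghost $f$ between finite cell $A$-modules. Such a map
is defined over some $A_j$. By our choices, for some $l$ it has the form
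$A\otimes_{A_l}f_l$ with $f_l\colon M_l\to M'$. Its summand
$N_l\otimes_{A_l}f_l$ is zero on cohomology. Up to a shift, this summand is the
map
\[
\Hom_{A_l}(M_l,M_l)\longrightarrow\Hom_{A_l}(M_l,M')
\]
given by composition with $f_l$. Evaluating on the identity shows that $f_l$ is
null-homotopic. Hence so is $f$.

Next let $k$ be algebraic over $\Q$. A ghost between finite cell modules over
$A\otimes k$ comes from a ghost $f$ over $A\otimes k'$, for some finite
extension $k'$ of $\Q$ in $k$. The source and target of $f$ are perfect over
$A$, so $f$ is null-homotopic over $A$. Since $k'$ is a bimodule summand of
$k'\otimes_\Q k'$, the map $f$ is a retract of $k'\otimes_\Q f$. It is
therefore null-homotopic over $A \otimes k'$. Thus $A\otimes k$ satisfies
the~GH.

By Sullivan's realisation theorem~\cite[Sections~10 and~17]{FHT}, there is a
simply connected space $X$, with rational homology of finite type, such that
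$C^*(X,\Q)$ and $A$ are quasi-isomorphic as differential graded algebras. By
the theorem of Kan and Thurston~\cite{KT}, there are a discrete group $G$ and a
homology isomorphism $BG\to X$. Then $C^*(BG,k)\simeq A\otimes k$. So $G$ is
not acyclic, and it satisfies the GH over $k$.
\end{proof}

\section{Consequences of the generating hypothesis}

To deduce Theorem~\ref{thm:centre} from Proposition~\ref{prop:diagrams}, we
show that finite diagrams detect all central classes.

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
By Lemma~\ref{lem:bounded}, we may assume that $A$ is unbounded. Since
$Z(A)\to A$ has a section, it suffices to show that a class $z\in\pi_*Z(A)$
with $z_A=0$ is zero. Each $z_M$ is a ghost, and hence zero. By
Lemma~\ref{lem:squarezero} and Proposition~\ref{prop:diagrams}, we have $z_D=0$
for every diagram $D$ indexed by a finite poset.

Every small $\infty$-category is a localisation of a
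poset~\cite[Tag~02MD]{Kerodon}. So we can choose a poset $P$ and a localisation
$L\colon P\to\Perf(A)$. Composition with $L$ is fully faithful on functor
categories, and therefore $Z(A)\simeq\End(L)$. The nerve of $P$ is the filtered
union of the nerves of the finite full subposets $Q \subseteq P$. It follows
that
\[
Z(A)\;\simeq\;\operatorname*{holim}_Q\;\End(L|_Q).
\]
This is a cofiltered limit of perfect $A$-modules along $A$-linear maps. The
homotopy groups of each term are finitely generated over $\pi_0A$. Over a
complete Noetherian local ring, the higher derived limits of a cofiltered
system of finitely generated modules vanish~\cite[Sections~7 and~8]{Jensen}.
Hence the Bousfield--Kan spectral sequence of this limit is concentrated on the
zero line, and
\[
\pi_*Z(A)\;\cong\;\lim_Q\,\pi_*\End(L|_Q).
\]
The component of $z$ at $Q$ is $z_{L|_Q}=0$. Thus $z=0$.
\end{proof}

Theorem~\ref{thm:centre} places no restriction on the sphere. However, the
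square-zero argument also applies to derivations of $\pi_*A$ that do not come
from the centre, and this gives a purely algebraic consequence of Freyd's
conjecture. By a derivation of a graded ring we mean an additive map $\delta$
of some fixed degree $e$ such that
$\delta(ab)=\delta(a)b+(-1)^{e|a|}a\,\delta(b)$.

\begin{thm}\label{thm:derivations}
Let $A$ be a connected commutative ring spectrum that is unbounded, for
instance the $p$-local or the $p$-complete sphere. If the GH holds for $A$,
then every derivation of $\pi_*A$ maps every ideal into itself.
\end{thm}

\begin{proof}
Let $\delta$ be a derivation. For $h\in\pi_*A$, let $C_h$ be the cone of $h$,
with structure maps $i_h\colon A\to C_h$ and
$q_h\colon C_h\to\Sigma^{|h|+1}A$. If $hr=0$, then $\delta(h)r\in(h)$ by the
Leibniz rule. This says that $i_h\circ\delta(h)\circ q_h$ is a ghost. By the GH
it is zero, so exactness gives
\[
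i_h(\delta(h))=h\rho \quad\text{for some } \rho\in\pi_*C_h .
\]

Now fix $g\in\pi_*A$, let $x$ be a square-zero element, and take $h=gx$. There
is a map $c\colon C_h\to C_g$ with $c\,i_h=i_g$ and $q_g\,c=\pm x\,q_h$. Since
$x^2=0$, the class $x\,c(\rho)$ is killed by $q_g$. It therefore lies in the
image of $i_g$, and so it is annihilated by $g$. Consequently
\[
x\,i_g(\delta(g))=\pm\, i_g(\delta(h))=\pm\, gx\,c(\rho)=0 .
\]
This holds for every square-zero element $x$. By Lemma~\ref{lem:squarezero}, we
conclude that $i_g(\delta(g))=0$, that is, $\delta(g)\in(g)$.
\end{proof}

In particular, a single derivation of the $p$-local stable homotopy ring that
moves a principal ideal would disprove the $p$-local generating hypothesis.

\end{document}
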